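\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Corollary}[Thm]{Corollary}
\newtheorem{Proposition}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Thm]{Definition}
\newtheorem{Example}[Thm]{Example}
\newtheorem{Remark}[Thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}

\begin{document}

\title[Invariance of the Degree of Cones]{Invariance of the Degree for Cones with Highly Nonisolated Singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

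\begin{abstract}
The metric Zariski conjecture says that the multiplicity of a complex hypersurface germ is invariant under ambient bi-Lipschitz homeomorphisms. It reduces to the invariance of the degree of irreducible hypersurface cones. This is known if the Milnor fiber has nonzero Euler characteristic or the singular set has dimension at most two. We do not settle the conjecture, but we prove it in every dimension for several classes of cones which need satisfy neither condition. We show that the local monodromy zeta functions, integrated over the projective hypersurface, give embedded topological invariants. Each eigenvalue missing from the global monodromy imposes a linear relation on these invariants, and the relation involves the degree. We deduce the invariance of the degree for bihomogeneous cones and for locally homogeneous cones, in each case assuming that one further Euler characteristic is nonzero. We also obtain it for all toric hypersurface cones, and we show that multiplicity three is an ambient bi-Lipschitz invariant in $\C^5$.
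\end{abstract}
\maketitle

\section*{Introduction}

This paper concerns the problem of recovering the degree of a homogeneous polynomial from the way its zero set lies in $\C^n$. Zariski \cite{Z} asked whether the multiplicity of a reduced hypersurface germ depends only on its embedded topological type. Counterexamples have recently been announced by OpenAI \cite{O1}, \cite{O2}. The same question for ambient bi-Lipschitz homeomorphisms is the {\em metric Zariski conjecture}, and it is open. By Sampaio \cite{S1} and Fernandes--Sampaio \cite{FS}, it is enough to treat irreducible cones $X\subset\C^n$, for which the multiplicity is the degree.

Two methods have been used for cones. If the complement $U$ of the projective hypersurface has $\chi(U)\neq0$, then the degree can be read from the zeta function of the monodromy, see \cite{A2}, \cite{FS}. If $\dim\Sing X\leq2$, then Sampaio \cite{S2} obtains it from the formula of Parusi\'nski--Pragacz \cite{PP}; this proves the conjecture for $n\leq4$. The case of multiplicity two is due to Fernandes, Jelonek and Sampaio (see \cite[\S1]{S2}). The second method requires the degrees and characteristic classes of the singular strata. However, Birbrair et al.\ \cite{BFSV} showed that the degree of a cone of dimension three and higher codimension is not a bi-Lipschitz invariant. The first method fails as soon as $\C^*$ acts on $U$ without fixed points. Thus both typically fail for a polynomial which is homogeneous in each of two groups of variables.

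To reach such cones we use the absence of monodromy eigenvalues as a source of information. The steps are:
\begin{itemize}
\item[i)] showing that the Euler integral of a constructible function over projective space is preserved by homeomorphisms of $\C^n$, even though these do not act on projective space;
\item[ii)] applying this to the exponents of the local zeta functions to obtain topological invariants $m_N(X)$, $N\geq1$; and
\item[iii)] proving by Hodge theory and Riemann--Roch that
$$\sum_N m_N(X)\left(\left\{\frac{Nk}{d}\right\}-\frac12\right)=0$$
whenever $X$ has degree $d$ and $\exp(2\pi ik/d)$ is not an eigenvalue of the global monodromy. Here $\{\,\cdot\,\}$ is the fractional part.
\end{itemize}
No degree or characteristic class of a stratum occurs in this relation, so it needs no bound on $\dim\Sing X$.

Our main application, Theorem~\ref{Thm3.1}, is to an irreducible bihomogeneous polynomial whose complement in the product of projective spaces has nonzero Euler characteristic. Its singularities are otherwise arbitrary. The degree of any ambient homeomorphic cone divides its degree, and the two agree if the homeomorphism is bi-Lipschitz. Theorem~\ref{Thm3.2} treats locally homogeneous cones. In \S\ref{S4} we use step i) to extend Sampaio's theorem to cones with linear singular strata, including all toric ones. The consequences for germs are collected in Theorem~\ref{Thm5.1}. These are partial results: the conjecture itself remains open for every $n\geq5$.

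\section{Milnor Fibers and Euler Integrals}\label{S1}

\subsection*{Global and Local Milnor Fibers}
A {\em cone} is an algebraic subset $Z\subset\C^n$, $n\geq2$, invariant under scalar multiplication, and $\PP Z\subset\PP^{n-1}$ is its projectivization. For a nonzero homogeneous polynomial $f$ of degree $d\geq1$ we let
$$V(f)=f^{-1}(0),\qquad F_f=f^{-1}(1),\qquad U_f=\PP^{n-1}\setminus\PP V(f).$$
The monodromy $T_f$ of the global Milnor fiber $F_f$ is multiplication by $\exp(2\pi i/d)$, see \cite[\S9]{M}. It generates a free action of $\Z/d$ with quotient $U_f$. Hence
\begin{equation}\label{Eqn1.1}
\prod_j\det\bigl(1-tT_f^*\,|\,H^j(F_f;\C)\bigr)^{(-1)^j}=(1-t^d)^{\chi(U_f)}.
\end{equation}
The following argument is standard, see \cite{L}, \cite{FS}. The polynomials need not be reduced.

\begin{Lemma}\label{Lem1.1}
Let $f$, $g$ be homogeneous of degrees $d,e\geq1$. Suppose there is a homeomorphism $\Psi:\C^n\setminus V(f)\to\C^n\setminus V(g)$ and a sign $\epsilon$ such that, on every loop, the winding number of $g\circ\Psi$ is $\epsilon$ times that of $f$. Then
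\begin{itemize}
\item[i)] every eigenvalue of $T_f^*$ or $T_g^*$ is both a $d$-th and an $e$-th root of unity;
\item[ii)] $\chi(U_f)=\chi(U_g)$, and if this number is nonzero then $d=e$.
\end{itemize}
\end{Lemma}
\begin{proof}
The pull-back of $\exp:\C\to\C^*$ by $f$ is homeomorphic to $F_f\times\C$, and a generating deck transformation induces $T_f^*$. The maps $g\circ\Psi$ and $f^\epsilon$ to $\C^*$ are homotopic, so $\Psi$ lifts to these coverings. Thus $T_g^*$ is conjugate to $(T_f^*)^{\epsilon}$, which gives i). Both operators are real and of finite order, so they have the same characteristic polynomial in each degree. Now ii) follows from \eqref{Eqn1.1}.
\end{proof}

Suppose next that $f$ is reduced, and let $X=V(f)$. For $x\in X\setminus\{0\}$, let $F_x$ be the local Milnor fiber and $\zeta_x(t)$ the zeta function of its monodromy, normalized as in \eqref{Eqn1.1}. Choose a projective log resolution $\pi:P\to\PP^{n-1}$ of $\PP X$ which is an isomorphism over $U_f$. We write
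$$\pi^*\PP X=\sum_iN_iE_i,\qquad D=\sum_iE_i,\qquad E_i^\circ=E_i\setminus\bigcup_{j\neq i}E_j.$$
The germ of $X$ at $x$ is the product of $\C$ with the germ of $\PP X$ at $[x]$. So A'Campo's formula \cite{A2} gives
\begin{equation}\label{Eqn1.2}
\zeta_x(t)=\prod_N(1-t^N)^{m_N(x)},\qquad m_N(x)=\sum_{N_i=N}\chi\bigl(E_i^\circ\cap\pi^{-1}[x]\bigr).
\end{equation}
The exponents $m_N(x)$ are determined by $\zeta_x$. They are constructible functions of $[x]$, and $\chi(F_x)=\sum_NN\,m_N(x)$.

\begin{Definition}
Using integration with respect to the Euler characteristic, we let
\begin{equation}\label{Eqn1.3}
m_N(X)=\int_{\PP X}m_N(x)\,d\chi=\sum_{N_i=N}\chi(E_i^\circ),
\end{equation}
and
$$I(X)=\sum_NN\,m_N(X)=\int_{\PP X}\chi(F_x)\,d\chi.$$
We let $\rho(X)$ be the largest order of an eigenvalue of a local monodromy at a point of $X\setminus\{0\}$.
\end{Definition}

An {\em equivalence} of irreducible hypersurface cones $X=V(f)$ and $Y=V(g)$, with $f$ and $g$ irreducible, will mean a homeomorphism $\Psi$ of $\C^n$ with $\Psi(0)=0$ and $\Psi(X)=Y$. The winding number of $f$ identifies $H_1(\C^n\setminus X;\Z)$ with $\Z$, and likewise for $g$. Thus Lemma~\ref{Lem1.1} applies to every equivalence.

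We use two known local facts, both recalled in \cite[\S2]{S2}. First, $\Psi(\Sing X)=\Sing Y$ (A'Campo \cite{A1} and L\^e). Second, since $\Psi$ changes all meridians by the same sign, $F_x$ and $F_{\Psi(x)}$ are homotopy equivalent, and their monodromies on homology agree up to inversion (L\^e \cite{L}). In particular,
\begin{equation}\label{Eqn1.4}
m_N(x)=m_N(\Psi(x))\qquad\text{and}\qquad\rho(X)=\rho(Y).
\end{equation}

\subsection*{Invariance of Euler Integrals}
A homeomorphism of algebraic sets preserves irreducible components, see \cite{GL}. Indeed, these are the closures of the connected components of the set of topological manifold points, because a closed subset of real codimension at least two cannot disconnect a manifold.

We call a constructible function $\C^n\setminus\{0\}\to\Z$ {\em conical} if it is invariant under $\C^*$, and we then also regard it as a function on $\PP^{n-1}$. For the characteristic function of a hypersurface, the next result is due to Fernandes, Jelonek and Sampaio (see \cite[\S2]{S2}).

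\begin{Proposition}\label{Prop1.3}
Let $\Psi$ be a homeomorphism of $\C^n$ fixing $0$. If $\alpha$ and $\beta$ are conical constructible functions with $\alpha=\beta\circ\Psi$, then
$$\int_{\PP^{n-1}}\alpha\,d\chi=\int_{\PP^{n-1}}\beta\,d\chi.$$
\end{Proposition}
\begin{proof}
Let $Z$ be an irreducible cone of dimension $k\geq1$. Let $IC_Z$ be its intersection complex, normalized to be $\Q$ in degree $0$ on the smooth part. Let $\iota_Z(x)$ be the Euler characteristic of the stalk at $x\neq0$, with $\iota_Z=0$ off $Z$. This function is conical, and its integral is the Euler characteristic of $IH^*(\PP Z)$.

For $j<k$, the stalk of $IC_Z$ at $0$ has cohomology $IH^j(Z\setminus\{0\})$ in degree $j$; call its dimension $s_j$. By hard Lefschetz \cite{BBD}, multiplication by the hyperplane class is injective on $IH^j(\PP Z)$ for $j\leq k-2$. The Gysin sequence of $Z\setminus\{0\}\to\PP Z$ then shows that $s_j$ is the dimension of the primitive part of $IH^j(\PP Z)$. A primitive class of degree $j$ generates a Lefschetz string of length $k-j$. Therefore
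$$\int_{\PP^{n-1}}\iota_Z\,d\chi=\sum_{j<k}(-1)^j(k-j)\,s_j.$$
The intersection complex is a topological invariant \cite{GM}. So if $Z'=\Psi(Z)$ is also a cone, then $\iota_Z=\iota_{Z'}\circ\Psi$, and these two functions have the same integral.

Now argue by Noetherian induction on the closure $A$ of the support of $\alpha$. If $\alpha\neq0$, let $Z$ be an irreducible component of $A$, and $a$ the generic value of $\alpha$ on $Z$. The set $\Psi(A)$ is the closure of the support of $\beta$. So it is a cone, and $Z'=\Psi(Z)$ is one of its components. The induction hypothesis applies to $\alpha-a\iota_Z$ and $\beta-a\iota_{Z'}$.
\end{proof}

Combining this with \eqref{Eqn1.4}, we obtain the following.

\begin{Corollary}\label{Cor1.4}
If $X$ and $Y$ are equivalent, then $m_N(X)=m_N(Y)$ for all $N$, and $I(X)=I(Y)$.
\end{Corollary}

\subsection*{Multiplicities away from the Vertex}
We will use the bi-Lipschitz condition on cones only through the next lemma. Its proof uses the rescaling method of \cite{S1}, \cite{FS}.

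\begin{Lemma}\label{Lem1.5}
Let $\Psi$ be a bi-Lipschitz equivalence of $X=V(f)$ and $Y=V(g)$, and suppose $\chi(U_f)=0$. Suppose the initial form $f_0$ of $f$ at a point $x\in X$ satisfies $\chi(U_{f_0})\neq0$. Then $\deg f_0<\deg g$.
\end{Lemma}
\begin{proof}
Let $y=\Psi(x)$, let $g_0$ be the initial form of $g$ at $y$, and let $a=\deg f_0$, $b=\deg g_0$. For $t>0$ put
$$f_t(z)=t^{-a}f(x+tz),\qquad g_t(z)=t^{-b}g(y+tz),\qquad\Psi_t(z)=t^{-1}\bigl(\Psi(x+tz)-y\bigr).$$
As $t\to0$, we have $f_t\to f_0$ and $g_t\to g_0$ locally uniformly. By Arzel\`a--Ascoli, along some sequence $t\to0$ the maps $\Psi_t^{\pm1}$ converge locally uniformly to $\Psi_0^{\pm1}$, for a homeomorphism $\Psi_0$.

The map $\Psi_t$ carries the zeros of $f_t$ onto those of $g_t$. By Hurwitz's theorem each zero of $f_0$ is a limit of zeros of the $f_t$, and likewise for $g_0$. Hence $\Psi_0(V(f_0))=V(g_0)$. On a loop missing $V(f_0)$, the functions $f_0$ and $g_0\circ\Psi_0$ have the same winding numbers as $f_t$ and $g_t\circ\Psi_t$ for small $t$ in the sequence. These differ by the fixed sign $\epsilon$ attached to $\Psi$. Lemma~\ref{Lem1.1} therefore gives $a=b$ and $\chi(U_{g_0})\neq0$.

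Finally $b\leq\deg g$, and equality would force $g_0=g$. This is impossible, as $\chi(U_g)=\chi(U_f)=0$.
\end{proof}

\section{A Relation among the Local Monodromies}\label{S2}

In this section $f$ is any reduced homogeneous polynomial of degree $d$, and $X=V(f)$. We keep the resolution $\pi:P\to\PP^{n-1}$ and put $r=n-1$. Let $h$ be the pull-back of the hyperplane class, $\cT=T_P(-\log D)$, and $c_j=c_j(\cT)$.

The restriction of $\cT$ to $E_i$ is an extension of the logarithmic tangent bundle of $E_i$ by a trivial line bundle. The logarithmic Gauss--Bonnet formula thus gives
\begin{equation}\label{Eqn2.1}
\int_Pc_r=\chi(U_f),\qquad\int_PE_i\,c_{r-1}=\chi(E_i^\circ).
\end{equation}
As $dh=\sum N_iE_i$, it follows that
\begin{equation}\label{Eqn2.2}
I(X)=d\int_Ph\,c_{r-1}.
\end{equation}

\begin{Thm}\label{Thm2.1}
Let $0<k<d$, and suppose $\exp(2\pi ik/d)$ is not an eigenvalue of $T_f^*$ on $H^*(F_f;\C)$. Then
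$$\sum_Nm_N(X)\left(\left\{\frac{Nk}{d}\right\}-\frac12\right)=0.$$
\end{Thm}

Riemann--Roch was applied to the sheaves below by Budur--Saito \cite{BS} to compute the spectrum of an arrangement. We need only the first derivative of the resulting genus, an expansion of the kind used by Libgober--Wood \cite{LW}.

\begin{proof}
Consider the line bundle
$$\cL=\pi^*\cO(k)\otimes\cO_P\Bigl(-\sum_i\lfloor N_ik/d\rfloor E_i\Bigr).$$
In rational cohomology, $c_1(\cL)=\sum_i\{N_ik/d\}E_i$. Esnault and Viehweg (\cite{E}, \cite[Thm.~3.2]{EV}) show that $\cL^{-1}$ carries a logarithmic connection with the following two properties. Its de Rham complex computes the eigenspace of $H^*(F_f;\C)$ for $\exp(\pm2\pi ik/d)$, the sign depending on conventions. Also, its Hodge spectral sequence
$$E_1^{p,q}=H^q\bigl(P,\Omega_P^p(\log D)\otimes\cL^{-1}\bigr)$$
degenerates at $E_1$. The two eigenspaces are complex conjugate, so both vanish. Hence every $E_1^{p,q}$ is zero. In particular, $\chi(U_f)=0$ and
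\begin{equation}\label{Eqn2.3}
\sum_p(-1)^p\,p\,\chi\bigl(\Omega_P^p(\log D)\otimes\cL^{-1}\bigr)=0.
\end{equation}

If $x_1,\dots,x_r$ are the Chern roots of $\cT$, then
$$\td(\cT)\sum_p(-y)^p\ch\Omega_P^p(\log D)=\prod_{j=1}^r\left(x_j+(1-y)\frac{x_j}{\exp(x_j)-1}\right).$$
Differentiating at $y=1$ gives
$$\td(\cT)\sum_p(-1)^p\,p\,\ch\Omega_P^p(\log D)=-c_{r-1}+\frac r2\,c_r.$$
Since $c_1(T_P)=c_1+D$, we have $\td(T_P)=\td(\cT)(1+\frac12D+\cdots)$. By Riemann--Roch and \eqref{Eqn2.1}, the left side of \eqref{Eqn2.3} equals
\begin{multline*}
\int_P\Bigl(-c_{r-1}+\frac r2\,c_r\Bigr)\Bigl(1+\frac12D-c_1(\cL)\Bigr)\\
=\frac r2\,\chi(U_f)+\sum_i\chi(E_i^\circ)\left(\left\{\frac{N_ik}{d}\right\}-\frac12\right).
\end{multline*}
The result follows from \eqref{Eqn1.3}.
\end{proof}

\begin{Corollary}\label{Cor2.2}
Let $X$ and $Y$ be equivalent cones of degrees $d$ and $e$. Then $d$ and $e$ both divide $I(X)$. Moreover,
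$$\sum_Nm_N(X)\Bigl(\{N\alpha\}-\frac12\Bigr)=0$$
for every $\alpha$ lying in exactly one of $\frac1d\Z$ and $\frac1e\Z$.
\end{Corollary}
\begin{proof}
The first claim follows from \eqref{Eqn2.2} and Corollary~\ref{Cor1.4}. By Lemma~\ref{Lem1.1}, $\exp(2\pi i\alpha)$ is an eigenvalue of neither global monodromy. Apply Theorem~\ref{Thm2.1} to $X$ if $d\alpha\in\Z$, and to $Y$ if $e\alpha\in\Z$, and use Corollary~\ref{Cor1.4} again.
\end{proof}

\subsection*{A Formula for the Degree}
The hypothesis of Theorem~\ref{Thm2.1} can often be checked locally, by a standard vanishing argument.

\begin{Lemma}\label{Lem2.3}
If $\chi(U_f)=0$, then every eigenvalue of $T_f^*$ is an eigenvalue of a local monodromy at a point of $X\setminus\{0\}$.
\end{Lemma}
\begin{proof}
Suppose $\lambda^d=1$ and that $\lambda$, and hence $\lambda^{-1}$, is not such a local eigenvalue. The $\lambda$-eigenspace of $H^*(F_f;\C)$ is $H^*(U_f;V)$ for a local system $V$ of rank one. Let $B$ be a small ball about a point of $\PP X$. The Wang sequence of the local Milnor fibration gives $H^*(B\cap U_f;V)=0$. Hence $H_c^*(U_f;V)\simeq H^*(U_f;V)$. As $U_f$ is smooth and affine, the first group vanishes below degree $r$ and the second above degree $r$. The remaining group has dimension $|\chi(U_f)|=0$.
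\end{proof}

\begin{Corollary}\label{Cor2.4}
Suppose $\chi(U_f)=0$, $I(X)\neq0$ and $\rho(X)<d$. Then
$$d=\frac{2\sum_NN\,m_N(X)}{\sum_Nm_N(X)}.$$
\end{Corollary}
\begin{proof}
By Lemma~\ref{Lem2.3}, Theorem~\ref{Thm2.1} applies with $k=1$. If $N$ is the largest integer with $m_N(x)\neq0$, then the primitive $N$-th roots of unity are zeros or poles of $\zeta_x$. So $m_N(X)=0$ for $N>\rho(X)$, and the relation becomes $I(X)/d=\frac12\sum_Nm_N(X)$.
\end{proof}

\section{Bihomogeneous and Locally Homogeneous Cones}\label{S3}

We now give two classes of cones for which the preceding relation determines the degree. In both, the hypotheses concern only one of the two cones.

First, let $f(x,y)$ be an irreducible polynomial on $\C^n=\C^{n_1}\times\C^{n_2}$ which is homogeneous of degree $p$ in $x$ and of degree $q$ in $y$, where $p\geq q\geq1$. Let
$$W=\bigl\{([x],[y])\in\PP^{n_1-1}\times\PP^{n_2-1}:f(x,y)\neq0\bigr\}.$$
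Then $U_f$ is a $\C^*$-bundle over $W$, so $\chi(U_f)=0$.

\begin{Thm}\label{Thm3.1}
In this situation suppose $\chi(W)\neq0$, and let $\Psi$ be an equivalence of $X=V(f)$ with a cone $Y$ of degree $e$. Then
\begin{itemize}
\item[i)] $e$ divides $p+q$;
\item[ii)] if $\Psi$ is bi-Lipschitz, then $e=p+q$;
\item[iii)] if $p>q$ and $f(\,\cdot\,,y_0)$ has an isolated critical point at $0$ for some $y_0$, then $e=p+q$ with no condition on $\Psi$.
\end{itemize}
\end{Thm}

Second, we call a hypersurface cone {\em locally homogeneous} if its germ at each nonzero point is defined by a homogeneous polynomial in suitable holomorphic coordinates.

\begin{Thm}\label{Thm3.2}
Let $X$ be an irreducible locally homogeneous cone with $I(X)\neq0$. If there is a bi-Lipschitz equivalence of $X$ with a cone $Y$, then $\deg X=\deg Y$.
\end{Thm}

\begin{Example}
Let $P_1,\dots,P_{n_2}$ be forms of degree $p$ on $\C^{n_1}$ without a common factor, with common zero set $B\subset\PP^{n_1-1}$. Take $f=\sum_jy_jP_j(x)$. Then $W$ is a bundle of affine spaces over $\PP^{n_1-1}\setminus B$, so Theorem~\ref{Thm3.1} applies whenever $\chi(B)\neq n_1$. The singular set of $X$ contains the cone over $B$, and $B$ can be any projective variety of codimension at least two with this property. Rotating $y$ shows that the Milnor fibration of $f$ is trivial, so its monodromy carries no trace of the degree.
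\end{Example}

\begin{Example}
Table~\ref{Tab1} lists the nonzero $m_N$ for three cones with $\chi(U_f)=0$. The first two are locally homogeneous, so Theorem~\ref{Thm3.2} applies, and Corollary~\ref{Cor2.4} returns their degrees. The third is the reducible cone over a conic and a tangent line. Here $\rho(X)>d$, and the relation of Theorem~\ref{Thm2.1} for $k=1$ reads $2(-\frac16)+\frac16-(-\frac16)=0$.
\end{Example}

\begin{table}[h]
\begin{tabular}{|l|c|l|}
\hline
$f$ & $d$ & nonzero $m_N(X)$\\
\hline
determinant of symmetric $3\times3$ matrices & $3$ & $m_1=3$, $m_2=3$\\
\hline
determinant of symmetric $4\times4$ matrices & $4$ & $m_2=6$\\
\hline
$x_2(x_1^2+x_2x_3)$ on $\C^3$ & $3$ & $m_1=2$, $m_2=1$, $m_4=-1$\\
\hline
\end{tabular}
\caption{Integrated exponents of the local zeta functions.}\label{Tab1}
\end{table}

\subsection*{Proofs of the Theorems}\hfill

\begin{proof}[Proof of Theorem \ref{Thm3.1}]
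Blow up the disjoint linear subspaces $\{x=0\}$ and $\{y=0\}$ of $\PP^{n-1}$, both of which lie in $\PP X$. The result is a $\PP^1$-bundle over $\PP^{n_1-1}\times\PP^{n_2-1}$ with two disjoint sections. Pull it back by a log resolution of $\{f=0\}$ in the base which is an isomorphism over $W$. This gives a log resolution of $\PP X$.

The two sections have multiplicities $p$ and $q$, and for each of them $E_i^\circ\simeq W$. Every other $E_i^\circ$ is a $\C^*$-bundle, so has Euler characteristic zero. Hence
$$\sum_Nm_N(X)\Bigl(\{N\alpha\}-\frac12\Bigr)=\chi(W)\bigl(\{p\alpha\}+\{q\alpha\}-1\bigr).$$
Suppose $e$ does not divide $p+q$. Then Corollary~\ref{Cor2.2} applies with $\alpha=1/e$ and gives $\{p/e\}+\{q/e\}=1$. So $e$ divides $p+q$, a contradiction. This proves i). For ii) and iii) it now suffices to show that $e>(p+q)/2$.

Let $W_y$ be the fiber of $W\to\PP^{n_2-1}$ over $[y]$. As $\chi(W)$ is the Euler integral of $\chi(W_y)$, there is a $y_1$ with $\chi(W_{y_1})\neq0$. Then $f_0=f(\,\cdot\,,y_1)$ is nonzero, and it is the initial form of $f$ at $(0,y_1)$. Viewing $f_0$ as a polynomial on $\C^n$, the set $U_{f_0}$ is a vector bundle over $W_{y_1}$, so $\chi(U_{f_0})\neq0$. Lemma~\ref{Lem1.5} gives $e>p\geq(p+q)/2$, which proves ii).

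For iii), note that $p\geq2$, and that near $(0,y_0)$ the singular set of $X$ is $\{x=0\}$. For $y$ near $y_0$, formula \eqref{Eqn1.2} for the above resolution gives
$$\chi(F_{(0,y)})=p\,\chi(W_y)=1+(-1)^{n_1-1}(p-1)^{n_1}.$$
Thus near $\Psi(0,y_0)$ the set $\Sing Y$ has codimension $n_1$, and the Milnor fibers along it have this same Euler characteristic. At a generic such point, a transversal affine subspace of dimension $n_1$ meets $Y$ in an isolated singularity with a homotopy equivalent Milnor fiber. Its Milnor number is therefore $(p-1)^{n_1}$. By B\'ezout's theorem it is at most $(e-1)^{n_1}$. Hence $e\geq p>(p+q)/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm3.2}]
Let $X=V(f)$. By Lemma~\ref{Lem1.1} we may assume that both projective complements have Euler characteristic zero. Call $x\in X\setminus\{0\}$ {\em essential} if the initial form $f_0$ of $f$ at $x$ has $\chi(U_{f_0})\neq0$. Smooth points are essential.

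We claim that the order of an eigenvalue $\lambda$ of the local monodromy at any $x\neq0$ divides the multiplicity of some essential point. We use induction on the multiplicity $a$ at $x$. In suitable coordinates, the germ at $x$ is defined by a reduced form $f_0$ of degree $a$, so $\lambda^a=1$. If $x$ is essential we are done.

Otherwise, write $f_0$ in the least possible number of variables. This changes neither $\chi(U_{f_0})=0$ nor the monodromy, and now every nonzero point of $V(f_0)$ has multiplicity less than $a$. By Lemma~\ref{Lem2.3}, $\lambda$ is a local eigenvalue at one of these points. By homogeneity the point can be taken arbitrarily near $0$, so it corresponds to a point of $X$ near $x$. The induction hypothesis applies there, and the claim follows.

Now Lemma~\ref{Lem1.5}, applied to the identity and to the given equivalence, shows that $\rho(X)=\rho(Y)$ is less than both degrees. By Corollaries~\ref{Cor1.4} and~\ref{Cor2.4}, the degrees are equal.
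\end{proof}

\section{Cones with Linear Singular Strata}\label{S4}

When $X$ has a larger torus of symmetries, all $m_N(X)$ may vanish. Proposition~\ref{Prop1.3} still lets us extend the argument of Sampaio \cite{S2} to some of these cones.

\begin{Thm}\label{Thm4.1}
Let $X=V(f)$ be an irreducible hypersurface cone satisfying one of the following:
\begin{itemize}
\item[i)] each irreducible component of $\Sing X$ either has dimension at most $2$ or is a linear subspace of dimension at most $4$;
\item[ii)] $f$ is a linear combination of monomials in pairwise disjoint sets of variables, for example a binomial.
\end{itemize}
Then every cone equivalent to $X$ has the same degree.
\end{Thm}

For a cone $Z$, let $\chi_j(Z)$ be the Euler characteristic of the intersection of $\PP Z$ with $j$ generic hyperplanes. Fix a homeomorphism $\Psi$ of $\C^n$ with $\Psi(0)=0$. We call an irreducible cone $Z$ {\em rigid} if $\Psi(Z)$ is a cone and $\chi_j(\Psi(Z))=\chi_j(Z)$ for all $j\geq0$. The statements about degrees in the next lemma are due to Prill \cite{P} and to Fern\'andez de Bobadilla--Fernandes--Sampaio \cite{FFS}.

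\begin{Lemma}\label{Lem4.2}
Let $Z$ be an irreducible cone which is linear or of dimension at most $2$. If $Z'=\Psi(Z)$ is a cone, then $Z$ is rigid.
\end{Lemma}
\begin{proof}
If $Z$ is linear of dimension $k$, then $Z'\setminus\{0\}$ has the integral cohomology of $S^{2k-1}$. By the Gysin sequence, the $(k-1)$-st power of the hyperplane class generates $H^{2k-2}(\PP Z';\Z)$. So $Z'$ has degree one and is linear.

If $\dim Z=2$, the Gysin sequence shows that the torsion subgroup of $H^2(Z\setminus\{0\};\Z)$ has order $\deg Z=\chi_1(Z)$, and likewise for $Z'$. Finally, $\chi_0(Z)=\chi_0(Z')$ by Proposition~\ref{Prop1.3}.
\end{proof}

Define $\varphi_X(x)=\chi(F_x)-1$ on $X\setminus\{0\}$, and $\varphi_X=0$ off $X$. There is a unique expression
\begin{equation}\label{Eqn4.1}
\varphi_X=\sum_la_l\one_{Z_l}
\end{equation}
with nonzero integers $a_l$ and distinct irreducible cones $Z_l\subset\Sing X$ of positive dimension.

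If $\Psi$ is an equivalence of $X$ with $Y$, then $\varphi_X=\varphi_Y\circ\Psi$, and each $\Psi(Z_l)$ is a cone. Indeed, a maximal $Z_l$ is a component of the closure of the support of $\varphi_X$, so its image is such a component for $\varphi_Y$. We then subtract this term from both functions and continue.

\begin{Proposition}\label{Prop4.3}
Let $\Psi$ be an equivalence of $X$ with $Y$. If every $Z_l$ in \eqref{Eqn4.1} is rigid, then $\deg X=\deg Y$ and $X$ is rigid.
\end{Proposition}
\begin{proof}
Let $X=V(f)$ have degree $d$, and choose a generic flag $\PP^0\subset\dots\subset\PP^{n-1}$. Put
$$u_m=\chi(U_f\cap\PP^m),\qquad v_m=\int_{\PP^m}\varphi_X\,d\chi.$$
By Bertini's theorem, $P_m=\pi^{-1}(\PP^m)$ is smooth and transverse to the strata of $D$. Let $c$ be the total Chern class of its logarithmic tangent bundle. By adjunction, $u_{m-j}=\int_{P_m}c\cdot(h/(1+h))^j$. Summing over $j\geq1$ gives $\int_{P_m}h\,c=\sum_{j<m}u_j$. The computation of \eqref{Eqn2.2} on $P_m$, together with \eqref{Eqn1.2}, now yields
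\begin{equation}\label{Eqn4.2}
(m+1-u_m)+v_m=\int_{\PP X\cap\PP^m}\chi(F_x)\,d\chi=d\sum_{j<m}u_j.
\end{equation}
This is a version of the formula of \cite{PP}.

Let $\mu_0=1$ and $\mu_m=(-1)^m(u_m-u_{m-1})$. These are the projective degrees of the gradient map of $f$ \cite{DP}, so $\mu_m\geq0$ and $\mu_1=d-1$. Taking second differences in \eqref{Eqn4.2}, we obtain for $m\geq2$
$$\mu_m=(d-1)\mu_{m-1}+(-1)^m(v_m-2v_{m-1}+v_{m-2}).$$

By rigidity, $Y$ has the same numbers $v_m$. Let $e=\deg Y$, and let $\Delta_m=\mu_m(Y)-\mu_m(X)$. The rest of the argument is symmetric in $X$ and $Y$, so we may assume $e\geq d$. We have $\Delta_0=0$ and
$$\Delta_m=(e-1)\Delta_{m-1}+(e-d)\mu_{m-1}(X)\qquad(m\geq1).$$
Suppose $e>d$. Then $d\geq2$ by Lemma~\ref{Lem4.2}, so $e\geq3$ and $0=\Delta_0<\Delta_1<\dots<\Delta_{n-1}$. Hence $\sum_m(-1)^m\Delta_m\neq0$. But this sum is the difference of the Euler characteristics of the two projective complements, which is zero by Lemma~\ref{Lem1.1}.

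Thus $e=d$. Then all $\Delta_m$ vanish, so $X$ and $Y$ have the same $u_m$, and $X$ is rigid.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm4.1}]
Let $\Psi$ be an equivalence of $X$ with $Y$. We verify the hypothesis of Proposition~\ref{Prop4.3}.

In case i), by Lemma~\ref{Lem4.2} we need only consider a nonlinear $Z_l$ of dimension $3$. It is a hypersurface in a component $L\simeq\C^4$ of $\Sing X$. Then $\Psi(L)$ is a component of $\Sing Y$, so it is linear by Lemma~\ref{Lem4.2}. The restriction $L\to\Psi(L)$ is an equivalence of the hypersurfaces $Z_l$ and $\Psi(Z_l)$. Since $\dim\Sing Z_l\leq2$, Lemma~\ref{Lem4.2} and Proposition~\ref{Prop4.3}, applied in $L$, show that $Z_l$ is rigid.

In case ii), a point $x$ is singular exactly when each monomial of $f$ has vanishing differential at $x$. So $\Sing X$ is invariant under the diagonal torus, and each monomial contains a variable which vanishes at $x$. A torus element multiplies each monomial by a nonzero constant. We can cancel these constants by rescaling the vanishing variables, and this fixes $x$. Hence the analytic type of $X$ is constant along each torus orbit in $\Sing X$. It follows that all $Z_l$ are coordinate subspaces, and these are rigid by Lemma~\ref{Lem4.2}.
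\end{proof}

\section{Multiplicity of Hypersurface Germs}\label{S5}

We end by passing from cones to germs. Let $(A,0)$ and $(A',0)$ be reduced hypersurface germs in $\C^n$, and suppose a bi-Lipschitz homeomorphism of $(\C^n,0)$ carries $A$ onto $A'$. Write the initial form of an equation of $A$ as $\prod_if_i^{k_i}$, with the $f_i$ irreducible and pairwise nonproportional.

By \cite[Thm.~3.2]{S1} and \cite[Prop.~1.6]{FS} (see also \cite[\S2]{S2}), the initial form for $A'$ has a factorization $\prod_ig_i^{k_i}$ with the same exponents, such that each $V(f_i)$ is bi-Lipschitz equivalent to $V(g_i)$ in the sense of \S\ref{S1}.

\begin{Thm}\label{Thm5.1}
The germs $A$ and $A'$ have the same multiplicity if each $f_i$ satisfies at least one of the following:
\begin{itemize}
\item[i)] $\chi(U_{f_i})\neq0$;
\item[ii)] in some linear coordinates, $f_i$ is bihomogeneous as in \S\ref{S3}, with $\chi(W)\neq0$;
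\item[iii)] $V(f_i)$ is locally homogeneous and $I(V(f_i))\neq0$;
\item[iv)] each component of $\Sing V(f_i)$ has dimension at most $2$, or is linear of dimension at most $4$;
\item[v)] in some linear coordinates, $f_i$ is a linear combination of monomials in pairwise disjoint sets of variables.
\end{itemize}
\end{Thm}
\begin{proof}
We have $\deg f_i=\deg g_i$ for every $i$, by Lemma~\ref{Lem1.1} and Theorems~\ref{Thm3.1}, \ref{Thm3.2} and~\ref{Thm4.1}. The multiplicities are $\sum k_i\deg f_i$ and $\sum k_i\deg g_i$.
\end{proof}

Condition i) is that of \cite{FS}, and iv) without the linear components is that of \cite{S2}.

\begin{Corollary}\label{Cor5.2}
If $n=5$ and every irreducible component of the tangent cone of $A$ has degree at most $3$, then $A$ and $A'$ have the same multiplicity. In particular, multiplicity three is an ambient bi-Lipschitz invariant in $\C^5$.
\end{Corollary}
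\begin{proof}
A generic plane section of $\PP V(f_i)\subset\PP^4$ is an irreducible curve of degree at most $3$, so it has at most one singular point. Hence a $3$-dimensional component of $\Sing V(f_i)$ has degree one, and condition iv) holds.
\end{proof}

\begin{Remark}
The relation of Theorem~\ref{Thm2.1} says nothing if all $m_N(X)$ vanish. It also need not determine the degree if $m_N(X)\neq0$ for some $N\geq d$. Our results do not exclude a counterexample of either kind, even in $\C^5$. Such a counterexample in $\C^5$ would give two equivalent irreducible cones of different degrees, both at least $4$. Each would be singular along a nonlinear cone of dimension $3$, and the pair would satisfy all of the relations in Corollary~\ref{Cor2.2}.
\end{Remark}

\end{document}
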